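\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\lea}{\lessapprox}
\newcommand{\I}{\infty}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\LR}[1]{{\langle #1 \rangle}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Non-radial scattering for Klein-Gordon-Zakharov]
{Small data scattering\\ for the Klein-Gordon-Zakharov system\\ without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
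We show that small solutions of the 3D Klein-Gordon-Zakharov system
scatter, with no symmetry, angular regularity or spatial weight, at every
regularity above the scaling one. If the ion sound speed is greater than
one, this covers all small data in the energy space. If it is less than
one, we need in addition a logarithmic non-concentration condition on the
low frequencies of the acoustic data. That condition is translation
invariant, and automatic for radial data.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the long time behavior of the
Klein-Gordon-Zakharov system
\begin{equation}\label{KGZ}
\begin{cases}\ddot u-\Delta u+u=nu,\\ \ddot n/\al^2-\Delta n=-\Delta u^2,\end{cases}
\qquad (u,n):\R^{1+3}\to\R\times\R,
\end{equation}
a model for Langmuir waves coupled to ion sound of speed $\al>0$, $\al\ne1$.
With $D=\sqrt{-\Delta}$ and $\LR x=(1+|x|^2)^{1/2}$, put
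\[\cU=u-i\LR D^{-1}\dot u,\qquad \cN=n-i(\al D)^{-1}\dot n,\]
and let $(\cU_0,\cN_0)$ be their values at $t=0$. The energy space
$(u,\dot u,n,\dot n)\in H^1\times L^2\times L^2\times\dot H^{-1}$ is the
case $s=1$ of $(\cU,\cN)\in H^s\times H^{s-1}$.

For $\al<1$, Ozawa, Tsutaya and Tsutsumi \cite{OTT} showed that small
energy solutions are global, and Pecher \cite{P} obtained local
well-posedness for all $s$ above the scaling exponent $1/2$. Scattering is
known for smooth and localized small data, see \cite{OTT2,CX}. In the
energy space it was proved for small radial data by Guo, Nakanishi and Wang
\cite{GNW}, who later treated radial solutions below the ground state
\cite{GNW2}. The picture is similar for the 3D Zakharov system, where the
known results need radial symmetry \cite{GN}, angular regularity
\cite{GLNW,G} or weights \cite{HPS}. For that system, scattering in any
translation invariant space is listed as an open problem in \cite{CN}.

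Here we remove the symmetry assumption of \cite{GNW} and lower the
regularity to the range of \cite{P}. For a large absolute constant $A$, fixed
in Section \ref{sec:proof}, define
\begin{equation}\label{semi}
[g]=\sup_{0<\la\le1}\ \sup_{a\in S^2,\,b\in\R}\ \log^A(2/\la)\,
\|\hat g\|_{L^2(\{\la/2\le|\xi|\le2\la,\ |a\cdot\xi/|\xi|-b|\le\la\})}.
\end{equation}
This seminorm only sees low frequencies that concentrate near a circular cone.

\begin{thm}\label{thm}
Let $\al\neq1$ and $s>1/2$. Suppose that
$\|\cU_0\|_{H^s}+\|\cN_0\|_{H^{s-1}}$ is sufficiently small and, in case
$\al<1$, that $[\cN_0]$ is sufficiently small. Then \eqref{KGZ} has a global
solution with $(\cU,\cN)\in C(\R;H^s\times H^{s-1})$, and
$(e^{-it\LR D}\cU,e^{-it\al D}\cN)$ converges in $H^s\times H^{s-1}$ as
$t\to\pm\I$.
\end{thm}

The solution is unique in a small ball of the space $X$ of Section
\ref{sec:proof}. It depends in a Lipschitz way on the data, measured in the
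above norms, and it keeps any additional Sobolev regularity.

\begin{rem}
For $\al>1$ and $s=1$, this is small energy scattering with no further
hypothesis. For $\al<1$ we miss that statement by a power of a logarithm,
and we do not know whether the condition on $[\cN_0]$ can be dropped. The
directions in \eqref{semi} form a set of area $O(\la)$, so $[g]$ is bounded
by a constant times either of
\[\|\log^A(4/|\xi|)\hat g\|_{L^2(|\xi|\le2)},\qquad
\|\hat g(r\theta)\|_{L^2((0,2),r^2dr;L^q(S^2))}\quad(q>2).\]
In particular $[g]\lec\|g\|_{L^2}$ for radial $g$. Hence Theorem \ref{thm}
contains the theorem of \cite{GNW} for every $\al\ne1$.
\end{rem}

Without symmetry, the Strichartz estimates are too weak for the resonant
quadratic terms. We replace them by the trilinear restriction theorem of
Bejenaru \cite{B}. Bejenaru, Borges and Chan \cite{BBC} have already
developed a transference theory for trilinear restriction and used it to
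prove scattering for a quadratic NLS in 3D. For \eqref{KGZ} there are two
further difficulties. First, transversality is lost when the three
frequencies are collinear, and every angular scale near that set is
critical. We sum those scales by measuring the concentration in caps and
plates. Second, if $\al>1$, then two Klein-Gordon waves with the same
velocity can resonate with the acoustic wave. There our trilinear bound is
too weak for iteration, and we use a quadrilinear bound along the acoustic
rays.

The angular decomposition follows the local theory \cite{BH,P} and the
Whitney decomposition of \cite{TVV}. Our function space is a weak type
version of the space $V^2$ of \cite{KT,HHK}.

\section{Decomposition of equation}

In terms of $(\cU,\cN)$ the system reads
\begin{equation}\label{KGZ2}
(i\partial_t+\LR D)\cU=\LR D^{-1}(\re\cN\re\cU),\quad
(i\partial_t+\al D)\cN=\al D(\re\cU)^2.
\end{equation}
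A \emph{phase} is one of the functions $\pm\LR\xi$ (Klein-Gordon) or
$\pm\al|\xi|$ (acoustic), and $e^{it\phi}$ is the Fourier multiplier
$e^{it\phi(\xi)}$. Let $P_E$ be the sharp frequency cutoff to a set $E$. For
dyadic $L\ge1$ and $\la>0$, let $\Pi_L=P_{\{L\le\LR\xi<2L\}}$ and let $P_\la$
be the smooth Littlewood-Paley projection to $\la/2\le|\xi|\le2\la$. Implicit
constants may depend on $\al$ and $s$, while the exponents $c,C>0$ are
absolute. An integral with no domain or measure is over $\R^{1+3}$.

A \emph{step wave} is a finite sum $u=\sum_I1_I(t)e^{it\phi}f_I$ over disjoint
intervals. We write $|u|_p=(\sum_I\|f_I\|_2^p)^{1/p}$. We call $u$ an
\emph{$N$-step wave} if it has at most $N$ steps and $|u|_\I\le1$. Fix a real
even Schwartz function $\chi$ with $\hat\chi=1$ on $[-1,1]$ and
$\hat\chi=0$ outside $[-2,2]$. The modulation cutoffs for the phase $\phi$ are
\[Q_{\le\mu}u(t)=\int_\R\mu\chi(\mu t')e^{it'\phi}u(t-t')\,dt',\qquad
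Q_{>\mu}=1-Q_{\le\mu}.\]
Thus $Q_{\le\mu}u$ is an average of step waves with the same $f_I$ and
translated intervals. It follows that
\begin{equation}\label{mod}
\|Q_{>\mu}u\|_{L^p_tL^2_x}\lec\mu^{-1/p}|u|_p.
\end{equation}
It also follows that an $L^q_t$ bound for free waves extends to $u$ and
$Q_{\le\mu}u$ with $|u|_q$ on the right, and that a bilinear $L^2_{t,x}$ bound
extends with $|u|_2|u'|_2$ on the right.

We have to estimate $\int u_1u_2u_3$. Here $u_j=\Pi_{L_j}u_j$ $(j=1,2)$ are
Klein-Gordon step waves with bounded intervals, and $u_3$ is an acoustic step
wave with frequencies $\la/2\le|\xi|\le2\la$. Denote the phases by $\phi_j$.
A \emph{triple} is $(\xi_1,\xi_2,\xi_3)$ in these frequency regions with
$\sum\xi_j=0$. We set
\[\tau_j=\phi_j(\xi_j),\qquad v_j=\nabla\phi_j(\xi_j),\qquad
\Om=\tau_1+\tau_2+\tau_3.\]

If $L_2\ll L_1$, then $|\Om|\gec L_1\sim\la$ because $\al\ne1$. If
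$L_1\sim L_2$, we pass to \emph{rescaled variables} as follows. Let
$\rho=|\al^2-1|^{-1/2}$. Put $m=1$ if $L_1\le10\LR\rho$ and $m=1/L_1$
otherwise, and multiply all space-time frequencies by $m$. Then $\LR\xi$
becomes $\LR\xi_m=(m^2+|\xi|^2)^{1/2}$. Writing again $\la$ for $m\la$, we
have $|\tau_1|\sim|\tau_2|\sim1$ and $|\tau_3|\sim\la\lec1$. With the $L^2$
norms kept fixed, the original integral is $m^{-1/2}\sim L_1^{1/2}$ times the
rescaled one.

We use small constants $c_0\gg c_1\gg c_2$ and $c_3$, depending on $\al$.

\begin{lem}\label{lem:res}
In the rescaled variables, take a triple with $|\Om|\le c_0\la^2$. Let
$e=v_3/\al$, let $y$ be the component of $\xi_1$ orthogonal to the unit vector
$e$, and let $\beta=(\al^2-1)/(2\al)$. Then
\begin{equation}\label{vel}
\tau_1(v_1-v_3)=\beta_1\tau_3e+y,\qquad \tau_2(v_2-v_3)=\beta_2\tau_3e-y,
\end{equation}
where $\beta_j=\beta+O(|\Om|/\la^2)$. Moreover:
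\begin{enumerate}
\item The components of $v_1-v_2$ along and across $e$ are $O(\la)$ and
$O(\la|y|)$, and $|(v_1-v_3)\times(v_2-v_3)|\sim\la|y|$.
\item If $\la+|y|\ll1$, then $\phi_2=-\phi_1$ and $m\sim1$.
\item If $|\xi_2|\le2c_0$, then $\la\sim|\xi_1|\sim m\sim1$ and
$|(v_1-v_2)\cdot e|\sim1$.
\item If $\phi_2=-\phi_1$, then $|v_1-v_2|\sim\la$. If $\phi_2=\phi_1$ and
$\delta=|\Om|+|v_1-v_2|\ll1$, then $\al>1$ and
$|\xi_1-\xi_2|+||\xi_1|-m\rho|\lec\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\xi_1=z_1e+y$, $\xi_2=z_2e-y$ and $\xi_3=\tau_3e/\al$. Then
\[\tau_1^2-z_1^2=\tau_2^2-z_2^2=m^2+|y|^2.\]
Inserting $\tau_2=\Om-\tau_1-\tau_3$ and $z_2=-z_1-\tau_3/\al$ gives
$z_1-\al\tau_1=\beta\tau_3+O(|\Om|/\la)$, and the same holds for
$z_2-\al\tau_2$. Since $v_j=\xi_j/\tau_j$ for $j=1,2$, this is \eqref{vel}.
Hence
\[v_1-v_2=\tau_3(\beta_1/\tau_1-\beta_2/\tau_2)e+(1/\tau_1+1/\tau_2)y,\]
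where $|1/\tau_1+1/\tau_2|\sim\la$. This and \eqref{vel} give (1) and the
first half of (4). For (2), use $m^2=(1-\al^2)\tau_1^2+O(\la+|y|)$. In (3) we
have $|\tau_2|\sim m$ and $|\al\tau_2+\beta_2\tau_3|\le2c_0$. So
$|z_1|\sim\la\sim1$, while $|v_2|\lec c_0$. In the second half of (4) we have
$\la\sim1$, so $|\tau_1-\tau_2|\lec\delta$ and $|\xi_1-\xi_2|\lec\delta$. Then
$\LR{\xi_1}_m=\al|\xi_1|+O(\delta)$, which gives the claim.
\end{proof}

The velocities are thus collinear exactly when $y=0$, so we decompose in
angle. A \emph{cap} of size $\nu$ is the double cone over a dyadic square of
side $\nu$ on a face of $[-1,1]^3$. Each cap has four children. We take a
Whitney decomposition of the pairs of distinct directions into products
$\om\times\om'$, where $\om,\om'$ are caps of equal size $\nu$ at angular
distance $\sim\nu$. A cap $\om$ has $O(1)$ partners $\om'$, and we write
$\sum_\om$ also for the sum over these pairs, of all sizes.

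The next lemma is the heavy path decomposition of trees \cite{ST}.

\begin{lem}\label{lem:tree}
For every step wave $u$ there are decompositions
$P_\om u=\sum_{k\ge0}u_{\om,k}$ with the following properties. Each step of
$u_{\om,k}$ is a sharp frequency restriction of the corresponding step of
$u$, to a subset of a cap of size $2^{-k}\nu$ in $\om$. For each $k$ and
$2<p\le4$,
\[\big\||u_{\om,k}|_2\big\|_{\ell^p_\om}\lec\frac{|u|_2}{p-2},\qquad
\big\||u_{\om,k}|_\I\big\|_{\ell^p_\om}\lec\frac{|u|_p}{p-2}.\]
\end{lem}
\begin{proof}
By Minkowski's inequality it suffices to treat one step $f$, with
$\|f\|_2=1$. For each cap select a child carrying the largest $L^2$ mass of
$\hat f$, and call the other children light. Let
$\om=\om_0\supset\om_1\supset\cdots$ be the chain of selected children, and
put $f_{\om,k}=P_{\om_k\setminus\om_{k+1}}f$. For fixed $k$ the map
$\om\mapsto\om_k$ is injective, so
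\[\sum_\om\|f_{\om,k}\|_2^p\lec\sum_{\om\text{ light}}\|P_\om f\|_2^p
\sim\int_{\R^3}|\hat f(\xi)|^2\sum_{\om\ni\xi\text{ light}}\|P_\om f\|_2^{p-2}\,d\xi.\]
A light cap has at most half the mass of its parent. Hence the last sum is
$O(1/(p-2))$.
\end{proof}

Finally we isolate the second case of Lemma \ref{lem:res} (4). Tile $\R^3$, in
the rescaled variables, by cubes $\fq$ of side $c_1/4$. We call $(\fq,\fq')$ a
\emph{threshold pair} if $\al>1$, $m=1$, $\phi_1=\phi_2=\pm\LR\xi$,
$\phi_3=\mp\al|\xi|$, and both cubes lie in one ball of radius $c_1$ centered
on the sphere $|\xi|=\rho$. All other pairs are \emph{ordinary}. Define
\begin{equation}\label{defB}
B(u_1,u_2)=\sum_{\text{threshold }(\fq,\fq')}\ \sum_\om
Q_{>\nu^2}\big(P_{\fq\cap\om}u_1\cdot P_{\fq'\cap\om'}u_2\big),
\end{equation}
where $Q_{>\nu^2}$ refers to the phase $-\phi_3$. The series converges in
$L^1_tL^2_x$, since Bernstein's inequality gains a factor $\nu$. Note that
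$B=0$ unless $\al>1$ and $L_1\sim L_2\sim1$, and that $B$ has frequency
$\sim1$.

\section{Restriction estimates and nonlinear estimates}

We first collect some standard facts.

\begin{lem}\label{lem:lin}
Let $f,g\in L^2(\R^3)$ have norm one.
\begin{enumerate}
\item[(a)] Let $1/q+1/r=1/2$ and $2<q<\I$. Then
$\|e^{it\al D}P_\la f\|_{L^q_tL^r_x}\lec qr\la^{2/q}$ and
$\|e^{it\LR D}\Pi_Lf\|_{L^q_tL^r_x}\lec qrL^{2/q}$. Moreover
$\|e^{it\LR D}\Pi_Lf\|_{L^{8/3}_tL^4_x}\lec L^C$.
\item[(b)] Write $x=(x^1,x')\in\R\times\R^2$. If $m\ge0$ and
$|\xi|^2\lec m^2+(\xi^1)^2\lec1$ on the support of $\hat f$, then
$\|e^{it\LR D_m}f\|_{L^4_{t,x'}L^2_{x^1}}\lec1$.
\item[(c)] Let $d$ be a unit vector. Suppose that $\hat f,\hat g$ are
supported in convex sets on which
$(\nabla\phi(\xi)-\nabla\phi'(\eta))\cdot d\ge\delta$, and that the projection
of the support of $\hat f$ along $d$ has area at most $a$. Then
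$\|e^{it\phi}f\,e^{it\phi'}g\|_{L^2_{t,x}}\lec(a/\delta)^{1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) consists of Strichartz estimates. The factor $qr$ bounds the constant
of the Hardy-Littlewood-Sobolev inequality in the $TT^*$ argument. For (b),
apply the two-dimensional $L^4$ Strichartz estimate for each $\xi^1$, and then
Minkowski's inequality. Part (c) follows from Plancherel's theorem and the
Cauchy-Schwarz inequality.
\end{proof}

The following is the case $n=4$, $k=3$ of \cite[Theorem 1.2]{B}.

\begin{thm}[Bejenaru]\label{thm:B}
Let $S_1,S_2,S_3\subset\R^4$ be smooth hypersurfaces of small diameter, with
unit normals $\mathbf n_j$ and second fundamental forms $\mathrm{II}_j$.
Suppose that for all $\zeta_j\in S_j$ and $l=1,2,3$,
\[|\mathbf n_1(\zeta_1)\wedge\mathbf n_2(\zeta_2)\wedge\mathbf n_3(\zeta_3)|\gec1,
\qquad|\mathrm{II}_l(\zeta_l)(w,w)|\gec1,\]
where $w$ is a unit vector orthogonal to the three normals. Then for
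$p>14/15$,
\[\Big\|\prod_j\widehat{g_j\,dS_j}\Big\|_{L^p(\R^4)}\lec\prod_j\|g_j\|_{L^2(S_j)}.\]
The constant depends on $p$, on the two lower bounds, and on bounds for
finitely many derivatives of the parametrizations.
\end{thm}

A \emph{plate} is a box of dimensions $c_3\sigma\nu\times c_3\nu\times c_3\nu$,
where $\nu=\la\sigma$ and $\sigma\lec1$. Its axis is the direction of the
first side.

\begin{lem}\label{lem:plate}
Let $(\xi_j^0)$ be a triple as in Lemma \ref{lem:res}, with $|y|\sim\sigma$.
Let $R_j\ni\xi_j^0$ be plates whose axes make an angle $O(\sigma)$ with $e$.
Let $u_j$ be step waves, with arbitrary intervals, whose frequencies lie in
$R_j$. Then for every measurable $J\subset\R$,
\begin{equation}\label{pl1}
\int_{J\times\R^3}|u_1u_2u_3|\lec\la^{-C}\prod_j|u_j|_2^{29/30}
\big(|R_j|^{-1/2}\|u_j\|_{L^\I(J\times\R^3)}\big)^{1/30}.
\end{equation}
If the frequencies of $u_3$ also lie in a layer
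$|\phi_3(\xi)-v_1\cdot\xi-\kappa|\lec\nu^2$ for some $\kappa\in\R$, then
\begin{equation}\label{pl2}
\int|u_1u_2u_3|\lec|u_1|_2|u_2|_2|u_3|_2.
\end{equation}
\end{lem}
\begin{proof}
Take an orthonormal frame $(e,y/|y|,e')$, and in it let
$\mathsf M=\mathrm{diag}(\sigma\nu,\nu,\nu)$. For $|\zeta|\lec c_3$ put
\[\psi_j(\zeta)=\nu^{-2}\big[\phi_j(\xi_j^0+\mathsf M\zeta)-\tau_j
-v_1\cdot\mathsf M\zeta\big].\]
The graph $S_j$ of $\psi_j$ is the zero set of $\Phi_j(\tau,\zeta)$, where
$\Phi_j=\psi_j-\tau$ for $j=1,2$ and $\Phi_3=\la(\psi_3-\tau)$. By Lemma
\ref{lem:res}, the derivatives of $\Phi_j$ of each positive order are bounded
uniformly in all parameters. At $\zeta=0$ we have $\nabla\psi_1=0$, and so
\[|\nabla\Phi_1\wedge\nabla\Phi_2\wedge\nabla\Phi_3|
=\la|\nabla\psi_2\times\nabla\psi_3|
=\nu^{-1}|(v_2-v_1)\times(v_3-v_1)|\sim1.\]
At that point the three gradients are orthogonal to $(0,e')$. The second
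derivatives of $\Phi_1,\Phi_2,\Phi_3$ in this direction are $1/\tau_1$,
$1/\tau_2$ and $\la\al^2/\tau_3$, all of modulus $\sim1$. For small $c_3$,
Theorem \ref{thm:B} therefore applies uniformly to $S_1$, $S_2$ and each small
patch of $S_3$. A layer corresponds to $O(1)$ such patches, and $R_3$ is
covered by $O(1/\la)$ layers.

Change variables to $(\nu^2t,\mathsf M(x+tv_1))$, keeping the $L^2$ norms
fixed. The integral of a triple product is then multiplied by
$\nu^{-2}(\det\mathsf M)^{1/2}=\la^{-1/2}$. On $S_3$ we have
$d\zeta\sim\la\,dS_3$, so the measure $g\,d\zeta$ has a density of norm
$\sim\la^{1/2}\|g\|_{L^2(d\zeta)}$ in $L^2(S_3)$. These two factors cancel.

A step wave is pointwise at most $(\sum_I|e^{it\phi}f_I|^2)^{1/2}$. By
Khintchine's inequality, the $L^p$ bounds for free waves with $p\le1$ hold for
step waves, with $\prod|u_j|_2$ on the right. The case $p=1$ gives
\eqref{pl2}. For \eqref{pl1}, take $p=29/30$, sum over the layers, and use
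$\int|F|\le\|F\|_\I^{1-p}\int|F|^p$.
\end{proof}

We now state the nonlinear estimates. In the original variables put
\[\cC(L_1,L_2)=\frac{\min(L_1,L_2)^{2/3}}{\max(L_1,L_2)^{1/6}},\qquad
\Lambda=\frac{\max(L_1,L_2)}{\min(1,\la)}.\]
For a parameter $0<\e\ll1$, we write $Y\lea Z$ if
$Y\lec\e^{-C}\Lambda^{C\e}Z$, with a constant independent of $\e$. Thus
$\log(2\Lambda)\lea1$. If $Y\lea Z$ and $Y\lec\Lambda^CZ'$, then taking a
geometric mean gives $Y\lea Z^{1-\e}Z'^\e$.

\begin{lem}\label{lem:main}
If $u_j$ is an $N_j$-step wave for $j=1,2,3$, then
\begin{align}
\Big|\int\big(u_1u_2-B(u_1,u_2)\big)u_3\Big|
&\lea\cC(L_1,L_2)(N_1N_2N_3)^{1/2-c\e},\label{m1}\\
\Big|\int B(u_1,u_2)u_3\Big|&\lea(N_1N_2)^{11/24}N_3^{1/2+\e}.\label{m2}
\end{align}
Let $GF(t)=\int_{-\I}^te^{-i(t-t')\phi_3}F(t')dt'$. If $u_1,\dots,u_4$ are
Klein-Gordon $N_j$-step waves, then
\begin{equation}\label{m3}
\Big|\int P_\la GB(u_1,u_2)\cdot\overline{B(u_3,u_4)}\Big|
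\lec(N_1N_2N_3N_4)^{1/2-c}.
\end{equation}
\end{lem}

The proof takes up the next three subsections. By symmetry, either
$L_2\ll L_1$ or $L_1\sim L_2$. In the second case we rescale, and restrict
$u_1,u_2$ to one of the $O(1)$ pairs $(\fq,\fq')$. The rescaled $\la$ satisfies
$1/\la\lec\Lambda$.

\subsection{Nonresonant terms}
Let $\mu_0$ be a small multiple of $L_1$ if $L_2\ll L_1$, and let
$\mu_0=c_2\la^2$ for an ordinary pair. The difference
$\int u_1u_2u_3-\int\prod Q_{\le\mu_0}u_j$ is a sum of three terms. In the
$j$-th term, $u_j$ carries $Q_{>\mu_0}$ and the preceding factors carry
$Q_{\le\mu_0}$.

Put the factor of high modulation in $L^{8/3}_tL^2_x$, another factor of
Klein-Gordon type in $L^{8/3}_tL^4_x$, and the last one in $L^4_{t,x}$. This
bounds each term by
\begin{equation}\label{crude}
\Lambda^C(N_1N_2N_3)^{3/8}.
\end{equation}
So these terms satisfy \eqref{m1} once we show that, in the original
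variables, they are $\lea\cC(L_1,L_2)\prod|u_j|_2$. We omit the factor
$\prod|u_j|_2$ below.

Let $L_2\ll L_1$, so that $\int\prod Q_{\le\mu_0}u_j=0$. For $j=1,3$, use
\eqref{mod}, the $L^3_tL^6_x$ bound for $u_2$, and the $L^6_tL^3_x$ bound for
the remaining factor. This gives $L_1^{-1/2}L_2^{2/3}L_1^{1/3}$. For $j=2$,
cut $u_1,u_3$ into opposite cubes of side $L_2$. Since $|v_1-v_3|\gec1$, Lemma
\ref{lem:lin} (c) gives $L_1^{-1/2}L_2$. Both bounds are at most
$\cC(L_1,L_2)$.

For an ordinary pair we need a bound $\lea1$ in the rescaled variables. If
$\la\sim1$, use $L^2\times L^4\times L^4$. Let $\la\ll1$. For $j=1,2$, put
$u_3$ in $L^q_tL^r_x$ and the remaining factor in $L^r_tL^q_x$, where
$1/r=\e$. This gives $\e^{-2}\la^{-1}\la^{1-2\e}\lea1$.

For $j=3$, cut $u_1,u_2$ into opposite cubes of side $\la$, which are summed by
the Cauchy-Schwarz inequality. By Lemma \ref{lem:lin} (b) and Bernstein's
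inequality, each piece has $L^4_{t,x}$ norm $\lec\la^{1/4}$. This settles the
modulations $\gec\la$ of $u_3$. There remain $O(\log(1/\la))$ dyadic
modulations $\la^2\lec\mu\ll\la$. For these $|\Om|\lec\mu$. Hence
$\phi_2=-\phi_1$, and $\xi_3$ lies in
\[E=\{r\theta:r\sim\la,\ \theta\in S^2,\
|\phi_3(\theta)-v\cdot\theta|\lec\mu/\la\},\]
where $v$ is the velocity at the center of the cube of $u_1$. This set is
empty if $\al>1$. By \eqref{mod}, it suffices to prove for $\al<1$ that
\begin{equation}\label{band}
\big\|P_E\big(e^{it\LR D_m}f\cdot\overline{e^{it\LR D_m}g}\big)\big\|_{L^2_{t,x}}^2
\lec\mu\|f\|_2^2\|g\|_2^2,
\end{equation}
when $\hat f,\hat g$ are supported in one ball of radius $O(\la)$ on which
$\nabla\LR\xi_m=\pm v+O(\la)$.

Expanding the square gives an integral of
$|\hat f(\eta)\hat g(\eta')|\,|\hat g(\eta-\xi)\hat f(\eta'+\xi)|$ against a
measure that is symmetric in these two products. By the Cauchy-Schwarz
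inequality it is enough to bound, for fixed $\eta,\eta'$,
\[\int_E\int_\R\delta(\LR\eta_m-\tau-\LR{\eta-\xi}_m)\,
\delta(\LR{\eta'}_m+\tau-\LR{\eta'+\xi}_m)\,d\tau\,d\xi.\]
Up to Jacobians $\sim1$, the two constraints can be written as
\[\tau^2-|\xi|^2=2(\LR\eta_m\tau-\eta\cdot\xi)
=-2(\LR{\eta'}_m\tau-\eta'\cdot\xi).\]
They give $\tau=w\cdot\xi$, where
$w=(\eta+\eta')/(\LR\eta_m+\LR{\eta'}_m)=\pm v+O(\la)$. What remains is
\[\int_E\delta\big(r^2(1-(w\cdot\theta)^2)-2r\theta\cdot(\eta-\LR\eta_mw)\big)
\,r^2dr\,d\theta.\]
On $E$ the number $|w\cdot\theta|$ is close to $\al<1$, so the $r$ integral is
$O(\la)$. The directions in $E$ have area $O(\mu/\la)$, and \eqref{band}
follows.

\subsection{Resonant terms}
We stay in the rescaled variables. If both cubes are at distance at least
$c_0$ from the origin, let $(a,b,*)=(1,2,3)$. Otherwise we may assume
$|\xi_2|\le2c_0$, and we let $(a,b,*)=(1,3,2)$. By Lemma \ref{lem:res} (3), we
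may assume in both cases that $|\xi_a|\sim|\xi_b|\sim1$.

For a Whitney pair put $u_a^\om=P_\om u_a$, $u_b^\om=P_{\om'}u_b$ and
$u_*^\om=u_*$. Let $\mu_1=\mu_2=\mu_3=\mu_0$ for an ordinary pair of cubes,
and $\mu_1=\mu_2=\I$, $\mu_3=\nu^2$ for a threshold pair. For dyadic $K\ge1$
set
\[T_{\om,K}=\int\prod_jQ_{\le\min(K\nu^2,\mu_j)}u_j^\om,\qquad
T'_{\om,K}=T_{\om,K}-T_{\om,K/2},\]
with $T_{\om,1/2}=0$. To finish the proof of \eqref{m1}, we must show
\begin{equation}\label{goal}
\sum_K\sum_\om|T'_{\om,K}|\lea(N_1N_2N_3)^{1/2-c\e}.
\end{equation}

Call a triple \emph{relevant} if it lies in the frequency regions of the
$u_j^\om$ and $|\Om|\le2\sum_j\min(K\nu^2,\mu_j)$. Only these contribute, and
Lemma \ref{lem:res} applies to them. Since
$|\xi_3||y|=|\xi_a\times\xi_b|\sim\nu$, we have
$|y|\sim\sigma:=\nu/\la\lec1$. Fix a unit vector $\theta_\om\in\om$. All three
frequencies are within $O(\nu)$ of the line $\R\theta_\om$, which makes an
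angle $O(\sigma)$ with $e$. Furthermore,
\begin{equation}\label{trans}
|(v_a-v_*)\cdot e|\gec\la,\qquad|(v_b-v_*)\cdot e|\gec\la.
\end{equation}
For an ordinary pair we also have $|v_i-v_j|\gec\la$ for all $i\ne j$, because
$c_2\ll c_1$.

Let $T^{k,l}_{\om,K}$ and $T'^{k,l}_{\om,K}$ be the same forms with
$u_a^\om,u_b^\om$ replaced by the pieces $u_{a,\om,k},u_{b,\om',l}$ of Lemma
\ref{lem:tree}. Put
\[Y_\om^{k,l}=|u_{a,\om,k}|_2\,|u_{b,\om',l}|_2\,N_*^{1/2}.\]

\smallskip\noindent\emph{Step 1. Counting plates.}
For each $\om$, tile $\R^3$ by plates with axis $\theta_\om$. Call
$(R_1,R_2,R_3)$ \emph{active} if it contains a relevant triple, and choose one
as its base point. We claim that each $R_a$, and each $R_b$, belongs to
$O(K\la^{-C})$ active triples.

If $\sigma\gec\la$, there are only $O(\la^{-C})$ active triples. Otherwise,
divide the base points into $O(\la^{-C})$ classes of diameter $\ll\la^2$. Take
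$\xi,\xi'$ in one class with the same $R_a$. On the segment joining them, the
velocities have components $O(\sigma)$ across $\theta_\om$. By \eqref{trans},
$(v_b-v_*)\cdot\theta_\om$ has a fixed sign there, and modulus $\gec\la$.
Integrating $d\Om=(v_a-v_*)\cdot d\xi_a+(v_b-v_*)\cdot d\xi_b$ gives
\[\la|(\xi_b-\xi'_b)\cdot\theta_\om|\lec K\nu^2+\sigma\nu.\]
This leaves $O(K+1/\la)$ choices of $R_b$, and then $O(1)$ choices of $R_*$.
The argument for a fixed $R_b$ is the same.

\smallskip\noindent\emph{Step 2. Concentration on plates.}
Let $f_I$ be the steps of $u_*$, and put
\[h=N_*^{-1/2}\Big(\sum_I|\hat f_I|^2\Big)^{1/2},\qquad
h_R=|R|^{-1/2}\int_Rh\,d\xi,\qquad h_\om=\sup_Rh_R,\]
where $R$ runs over the tiling for $\om$. Then $\|h\|_2\lec1$. We claim
\begin{equation}\label{h10}
\sum_\om\sum_Rh_R^{10}\lec\la^{-C}.
\end{equation}
Fix $\nu$ and a plate $R$. For dyadic $n\ge1$ there are $O(n^2\la^{-2})$ caps
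at angle $\sim n\sigma$ from its axis (at angle $\lec\sigma$ if $n=1$). Each of
them has $O(n)$ plates $R'$ meeting $R$, and $|R\cap R'|\lec|R|/n$. Hence
$\sum_{R'}(|R\cap R'|/|R|)^4\lec\la^{-2}$. By Young's inequality for matrices,
\[\Big\|\sum_Rx_R|R|^{-1/2}1_R\Big\|_2\lec\la^{-C}\|x\|_{\ell^{8/7}}.\]
By duality, $\sum h_R^8\lec\la^{-C}$ at each scale $\nu$. On the other hand,
$h_R\le|R|^{-1/2}\int_0^{|R|}h^\sharp$, where $h^\sharp$ is the decreasing
rearrangement of $h$. By Hardy's inequality, the right side is square
summable in $\nu$. This proves \eqref{h10}.

Apply H\"older's inequality with $2/p+\kappa/10=1$, together with Lemma
\ref{lem:tree}. For $0<\kappa\le1$ we get
\begin{equation}\label{sum}
\sum_\om h_\om^\kappa Y_\om^{k,l}\lec\kappa^{-2}\la^{-C\kappa}(N_1N_2N_3)^{1/2}.
\end{equation}

\smallskip\noindent\emph{Step 3. Gain in the number of steps.}
Put $\gamma_R(t)=(N_*|R|)^{-1/2}\|P_Ru_*(t)\|_{L^\I}$. Then
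\begin{equation}\label{gam}
\gamma_R\lec\min(h_R,N_*^{-1/2}),\qquad\nu^2\int_\R\gamma_R^4\,dt\lec\la^{-C}
\end{equation}
for every plate $R=R_*$ of an active triple. The second bound follows from
Bernstein's inequality and Lemma \ref{lem:lin}, using (b) if $\sigma\ll1$ and
(a) otherwise. Also by Bernstein's inequality,
\[|R|^{-1/2}\|P_Ru_{a,\om,k}\|_{L^\I}\lec2^{-k}|P_Ru_{a,\om,k}|_2,\]
and likewise for $u_b$. All these bounds are unchanged when the intervals are
translated. So in this step we may drop the modulation cutoffs, once the
inactive triples are discarded and absolute values are taken.

Apply \eqref{pl1} to each active triple, and sum by Step 1 and the
Cauchy-Schwarz inequality. This gives
\begin{equation}\label{T1}
|T_{\om,K}^{k,l}|\lec K\la^{-C}(2^{-k-l}h_\om)^{1/30}Y_\om^{k,l}.
\end{equation}
Now let $\delta>0$. For each active triple, split the time integral according
to whether $\gamma_{R_*}(t)\le\delta$ or not. For the first part, \eqref{T1}
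holds with $\min(h_\om,\delta)\le(h_\om\delta)^{1/2}$ in place of $h_\om$, and
we sum by \eqref{sum}.

For the second part we do not decompose in $k,l$. For fixed $\om$, $R_*$ and
$t$, the sum of $\|P_{R_a}u_a^\om(t)\|_2\|P_{R_b}u_b^\om(t)\|_2$ over the
active triples is $O(1)$. Since $|R|^{1/2}\sim\nu^2\la^{-1/2}$, \eqref{gam}
shows that this part is
\[\lec N_*^{1/2}\sum_\om\sum_R|R|^{1/2}\delta^{-13}\int_\R\gamma_R^{14}\,dt
\lec\la^{-C}N_*^{1/2}\delta^{-13}\sum_\om\sum_Rh_R^{10}.\]
Altogether, by \eqref{h10},
\[\sum_\om|T_{\om,K}|\lec K\la^{-C}\big[(N_1N_2N_3)^{1/2}\delta^{1/60}
+N_*^{1/2}\delta^{-13}\big].\]
The last term is absent if $\delta$ is a large multiple of $N_*^{-1/2}$, and
that choice gains a power of $N_*$. The choice $\delta=(N_aN_b)^{-1/30}$ gains
a power of $N_aN_b$. Hence
\begin{equation}\label{gainN}
\sum_\om|T'_{\om,K}|\lec K\la^{-C}(N_1N_2N_3)^{1/2-c}.
\end{equation}

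\smallskip\noindent\emph{Step 4. Decay in $K$.}
We claim
\begin{equation}\label{T2}
|T'^{k,l}_{\om,K}|\lec\la^{-C}K^{-1/2}Y_\om^{k,l}.
\end{equation}
For $K=1$ this follows from \eqref{T1}. For $K>1$ the form is a sum of at most
three terms. In each, one factor has modulation $\gec K\nu^2$ and gains
$K^{-1/2}\nu^{-1}$ in $L^2_{t,x}$. For a threshold pair this factor is never
$u_3$.

Cut all frequencies into $O(\la^{-C})$ cubes of side $\ll\la^2$, and keep the
triples of cubes that contain a relevant triple. The other two factors, say
$u_i$ and $u_j$, then satisfy the hypothesis of Lemma \ref{lem:lin} (c), with
$\delta\sim\la$ and $d$ parallel to $v_i-v_j$. This direction makes an angle
$O(\sigma/\la)$ with $\R\theta_\om$. One of the two factors has its
frequencies in $\om$ or $\om'$, so their projection along $d$ has area
$O(\nu^2\la^{-2})$. The product therefore gains $\nu\la^{-C}$ in $L^2_{t,x}$,
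which proves \eqref{T2}.

\smallskip\noindent\emph{Step 5. A bound uniform in $\la$.}
We claim
\begin{equation}\label{T3}
|T'^{k,l}_{\om,K}|\lec\log^3(2K)\,Y_\om^{k,l}.
\end{equation}
By \eqref{T2} we may assume $\la\ll1$, and then $(a,b,*)=(1,2,3)$. We prove
the bound for $T^{k,l}_{\om,K}$. For $\nu^2<\mu\le K\nu^2$, write
\[(Q_{\le\mu}-Q_{\le\nu^2})u=\int_\R e^{it\kappa}e^{it\phi}g_\kappa\,d\kappa.\]
By \eqref{mod} and the Cauchy-Schwarz inequality on dyadic intervals,
$\int\|g_\kappa\|_2\,d\kappa\lec\log(2K)|u|_2$. We insert this after
discarding the inactive triples, which is legitimate by \eqref{pl1}. It then
suffices to show, for arbitrary $\kappa\in\R$ and step waves $w_j$, that
\begin{equation}\label{T3'}
\sum_{\text{active}}\Big|\int e^{it\kappa}\prod_jQ_{\le\mu'}P_{R_j}w_j\Big|
\lec\prod_j|w_j|_2,\qquad\mu'=\min(\nu^2,\mu_0).
\end{equation}
Only frequencies with $|\Om+\kappa|\lec\nu^2$ contribute. In the notation of
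the proof of Lemma \ref{lem:plate}, we have $\Om=\Om(\xi^0)+\nu^2\sum\psi_j$,
with $\psi_1,\psi_2=O(1)$. So $w_3$ may be restricted to the layer
\[E=R_3\cap\{|\Om(\xi^0)+\kappa+\nu^2\psi_3|\lec\nu^2\}.\]
By \eqref{pl2}, the left side of \eqref{T3'} is at most a constant times
\[\sum_{\text{active}}|P_{R_1}w_1|_2\,|P_{R_2}w_2|_2\,|P_Ew_3|_2.\]
If $\sigma\sim1$, then $|\xi_3|\lec\nu$. So each $R_1$ and each $R_2$ occurs
$O(1)$ times, and \eqref{T3'} follows.

Let $\sigma\ll1$. Each pair $(R_1,R_2)$ occurs $O(1)$ times, so by the
Cauchy-Schwarz inequality it suffices to show that the sets $E$ have bounded
overlap. By Lemma \ref{lem:res} (2) we have $m\sim1$. If $\xi\in E$, then
$|\Om+\kappa|\lec\nu^2$ at $(\xi_1^0,-\xi_1^0-\xi,\xi)$. With
$z=\xi_1^0\cdot\theta_\om$ and $r=\xi\cdot\theta_\om$, this says
\[\pm(\LR z_m-\LR{z+r}_m)=-\phi_3(\xi)-\kappa+O(\nu^2).\]
The left side is monotone in $z$, with derivative of modulus
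$\sim|r|\sim\la$. Thus $\xi$ determines $z$ up to
$O(\nu^2/\la)=O(\sigma\nu)$. This leaves $O(1)$ active triples, and \eqref{T3}
is proved.

\smallskip
Take the geometric mean of \eqref{T1}, \eqref{T2} and \eqref{T3}, with weights
$\e/8$, $\e$ and $1-9\e/8$, and sum by \eqref{sum}. The result is
\[\sum_\om|T'_{\om,K}|\lea K^{-\e/4}(N_1N_2N_3)^{1/2}.\]
One more geometric mean, with weight $\e/8$ on \eqref{gainN}, gives a bound
that is summable in $K$. This proves \eqref{goal}, and hence \eqref{m1}.

\subsection{Threshold terms}
By conjugation we may assume $\phi_1=\phi_2=\LR\xi$ and $\phi_3=-\al|\xi|$. It
suffices to treat one threshold pair in each $B$. Fix a cap $\om$ of size
$\nu$ meeting $\fq$, and a unit vector $\theta$ in the direction of a point of
$\fq\cap\om$. Write $x=x^1\theta+x'$ with $x'\perp\theta$, and
$\tilde u(t,x)=u(t,x-\al t\theta)$. Partition $\R$ into intervals $W$ of
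length $\nu^{-2}$, and put
\[S_Wu(x)=\|\tilde u(\cdot,x)\|_{L^2(W)}.\]
We write $\|Su\|_p$ for the norm in $\ell^p_WL^p_x$.

Consider step waves of phase $\LR\xi$ whose frequencies are within $O(c_1)$ of
$\rho\theta$ and at angle $O(\nu)$ from $\theta$. We claim that
\begin{gather}
\|S_Wu\|_{L^\I_{x^1}L^2_{x'}}+\nu^{-1}\|S_Wu\|_{L^\I}\lec|u|_2,\qquad
\|S_Wu\|_{L^2}\le\nu^{-1}|u|_\I,\label{S1}\\
\|Su\|_4\lec(|u|_2|u|_\I)^{1/2},\label{S2}\\
\|Su\,Su'\|_2\lec2^{-k/2}|u|_2|u'|_2.\label{S3}
\end{gather}
In \eqref{S3} we assume that the frequencies of $u$ and $u'$ are at angular
distance $\gec\nu$, and that each step of $u$ lies in a cap of size
$2^{-k}\nu$.

For a free wave, Plancherel's theorem in $t$ gives
$(S_\R u)^2\sim\int_\R|F_\kappa|^2d\kappa$. Here $F_\kappa$ is the inverse
Fourier transform of
$\hat f(\xi)\,\delta(\LR\xi-\al\theta\cdot\xi-\kappa)$. The level surfaces
$\LR\xi-\al\theta\cdot\xi=\kappa$ are quadrics. In our region they are
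uniformly convex graphs over $\theta^\perp$. At $\xi=z(\theta+\vartheta)$ with
$\vartheta\perp\theta$, the normal is parallel to
\[\theta+\big((1-\al^2)^{-1}+O(c_1)\big)\vartheta.\]
Plancherel's theorem in $x'$ and Bernstein's inequality give the first bound
in \eqref{S1}. The second is trivial.

The Stein-Tomas theorem in $\R^3$ gives $\|S_\R u\|_{L^4}\lec\|f\|_2$ for a
free wave. Hence the intervals $W$ contained in a single step contribute
$O(|u|_4^4)$ to $\|Su\|_4^4$. Each step meets at most two of the other $W$. By
\eqref{S1}, such a $W$ contributes
$\lec|u|_\I^2\sum_{I\cap W\ne\emptyset}\|f_I\|_2^2$. This proves \eqref{S2}.

It suffices to prove \eqref{S3} for free waves, with $S_\R$ in place of $S$.
The normals on the two supports make an angle $\gec\nu$. The curves on which
one surface meets the reflected translates of the other have bounded degree.
Inside the support of $\hat f$ they therefore have length $O(2^{-k}\nu)$. So
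the convolution of the two restricted surface measures is $O(2^{-k})$.
Applying the Cauchy-Schwarz inequality to $\|F_\kappa F'_{\kappa'}\|_2^2$ and
integrating in $\kappa,\kappa'$ gives \eqref{S3}.

Below, $w_j$ stands for the piece of $u_j$ given by Lemma \ref{lem:tree}, for
the cap in question and the index $k_j$. We put
$Z_j=|w_j|_2^{3/4}|w_j|_\I^{1/4}$. For fixed $k_j$ and $2<p\le4$, that lemma
gives
\begin{equation}\label{Z}
\|Z_j\|_{\ell^p_\om}\lec_pN_j^{3/8+1/(4p)}.
\end{equation}

\begin{proof}[Proof of \eqref{m2}]
For each Whitney pair we may restrict $u_3$ to $O(1)$ caps of size $\nu$ near
$\om$. We have to sum the integrals $\int w_1w_2Q_{>\nu^2}w_3$. We can write
$Q_{>\nu^2}w_3=\sum_Ig_I(t)e^{it\phi_3}f_I$, with scalar functions satisfying
\[\sum_I|g_I(t)|\lec1,\qquad\sum_W\sup_W|g_I|\lec1.\]
In the moving frame, the free wave $V_I=e^{it\phi_3}f_I$ has time frequencies
$O(\nu^2)$. Hence $\sup_{t\in W}|\tilde V_I|$ has norm $\lec\|f_I\|_2$ in
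$L^2_x$. By Bernstein's inequality, it has norm $\lec2^{-k_3/2}\nu\|f_I\|_2$
in $L^2_{x^1}L^\I_{x'}$. Since $|\sum g_IV_I|^2\lec\sum|g_I||V_I|^2$, the
first of these bounds gives, with \eqref{S2} and \eqref{S3},
\[\Big|\int w_1w_2Q_{>\nu^2}w_3\Big|\lec|w_3|_2\|Sw_1\,Sw_2\|_2
\lec2^{-(k_1+k_2)/8}Z_1Z_2|w_3|_2.\]
The second one and \eqref{S1} bound the same integral by
\[2^{-k_3/2}|w_3|_1\min(|w_1|_2|w_2|_\I,|w_1|_\I|w_2|_2)
\le2^{-k_3/2}N_3^{1/2}Z_1Z_2|w_3|_2.\]
Take the geometric mean, with weight $2\e$ on the latter. Then sum over the
caps in $\ell^3\times\ell^3\times\ell^3$, using \eqref{Z} and Lemma
\ref{lem:tree}, and finally over $k_1,k_2,k_3$.
\end{proof}

\begin{proof}[Proof of \eqref{m3}]
Let the Whitney pairs of $(u_1,u_2)$ and $(u_3,u_4)$ have sizes $\nu$ and
$\nu'=2^{-l}\nu$. We treat $l\ge0$, the other case being symmetric. The
integral vanishes unless all four frequency regions are as in
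\eqref{S1}--\eqref{S3}. We have
\[GQ_{>\nu^2}Q_{>\nu'^2}F(t)=\int_\R\Gamma(\nu^2t')e^{it'\al D}F(t-t')\,dt',\]
where $\Gamma$ is bounded and rapidly decreasing, uniformly in $l$. On the
frequencies in question, $e^{it'\al D}P_\la$ is the translation
$x\mapsto x+\al t'\theta$ composed with a convolution. Its kernel is bounded
by a constant times $\LR{\nu^2t'}^C\nu^2\LR{|x^1|+\nu|x'|}^{-4}$. So the
contribution of $w_1,\dots,w_4$ is bounded by an average of
\[\Big\|\prod_{j=1}^4Sw_j\Big\|_1\]
over space-time translates of $w_1,w_2$. These translations change none of the
norms.

By \eqref{S2}, this quantity is $\lec\prod(|w_j|_2|w_j|_\I)^{1/2}$. Next, each
$w_j$ is at angular distance $\gec\nu$ from one of the others. Indeed, if
$j\le2$ or $l\lec1$ we take its partner, and otherwise one of $w_1,w_2$ will
do. Use \eqref{S3} for that pair and \eqref{S2} for the other two factors.
This gives the bound $2^{-\max(k_1,k_2,k_3+l,k_4+l)/2}\prod|w_j|_2$. Therefore
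\[\Big\|\prod Sw_j\Big\|_1\lec2^{-(k_1+k_2+k_3+k_4+l)/16}Z_1Z_2Z_3Z_4.\]
For fixed $l$, a large pair interacts with $O(4^l)$ small pairs, and a small
pair with $O(1)$ large ones. By H\"older's inequality, the sum of $\prod Z_j$
over the caps is $\lec4^{l(1-2/p)}\prod\|Z_j\|_{\ell^p}$ for $2<p\le4$. Choose
$p$ close to $2$, use \eqref{Z}, and sum over $l$ and the $k_j$.
\end{proof}

\subsection{Low frequency terms}
For a free acoustic wave, the loss in \eqref{m1} as $\la\to0$ has to be
compensated. From now on we read $[g]=0$ if $\al>1$.

\begin{lem}\label{lem:low}
In the original variables, let $\la\ll1$ and $\ell=\log(2/\la)$. For
Klein-Gordon $N_j$-step waves $u_1,u_2$,
\[\Big|\int u_1u_2\,e^{it\phi_3}P_\la g\Big|
\lea\ell^{-A/4}L_1^{1/2}(N_1N_2)^{1/2-c\e}\big(\|P_\la g\|_2+[g]\big).\]
The exponents $c,C$ do not depend on $A$.
\end{lem}
\begin{proof}
We may assume $L_1\sim L_2$, and $B$ does not contribute. First let $u_1,u_2$
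be localized to opposite cubes of side $\la$, and let $v$ be the velocity at
the center of the first. Either $|\Om|\gec1$, or
$\Om=\phi_3(\xi_3)-v\cdot\xi_3+O(\la^2)$. Put $d=\la\ell^A$ and
$E=\{\xi:|\phi_3(\xi)-v\cdot\xi|\le d|\xi|\}$.

Since $|v|<1$, the set $E$ is null if $\al>1$. Otherwise, on the support of
$P_\la$, it is covered by $O(\ell^A)$ of the sets in \eqref{semi}. So
$\|P_EP_\la g\|_2\lec\ell^{-A/2}[g]$, and we apply \eqref{m1} to this part.

Outside $E$ we have $|\Om|\gec\la d$, so $u_1$ or $u_2$ has modulation
$\gec\la d$. By \eqref{mod} and Lemma \ref{lem:lin} (a), this part is
\[\lec\e^{-2}(\la d)^{-1/2}\la^{1-2\e}L_1^{2\e}(N_1N_2)^{1/2}\|P_\la g\|_2
\lea\ell^{-A/2}(N_1N_2)^{1/2}\|P_\la g\|_2.\]
The argument for \eqref{crude} also applies to it. A geometric mean proves the
lemma for one pair of cubes.

To sum over the cubes, let $1/p=1/2-c\e/2$. By ordering its steps by size, we
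can write any step wave as $u=|u|_p\sum_{k\ge0}2^{-k/p}u^k$, where $u^k$ is a
$2^k$-step wave. So the estimate for one pair of cubes holds with
$|u_1|_p|u_2|_p$ in place of the powers of $N_j$. There are $O(\Lambda^3)$
cubes, and the $p$-th powers of the norms $|\cdot|_p$ of the pieces of $u_j$
add up to at most $N_j$. H\"older's inequality completes the proof, at the
cost of $\Lambda^{3(1-2/p)}\lea1$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

By time reversal we only consider $t\ge0$. Let $0<a<1$, and let $y$ be a
continuous $L^2$-valued function on $[t_0,\I)$, where $t_0=0$ or $-\I$. Define
\[\|y\|_{(a)}=\|y(t_0)\|_2+\sup_NN^{-a}\sup\sum_{j=1}^N\|y(t'_j)-y(t_j)\|_2,\]
where the inner supremum is over disjoint intervals $(t_j,t'_j)$.

If $\|y\|_{(a)}=1$, then $y$ has at most $2^{k/(1-a)}$ disjoint increments of
size $\ge2^{-k}$. So $y$ has a limit at $\I$. Stopping each time $y$ has moved
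by $2^{-k}$ gives a step function within $2^{-k}$ of $y$. Taking differences in
$k$, we get
\begin{equation}\label{atom}
e^{it\phi}y=4\sum_{k\ge0}2^{-k}u^k,\qquad
u^k\text{ an }O(2^{k/(1-a)})\text{-step wave},
\end{equation}
with uniform convergence and the same frequency support as $y$. In the other
direction, let $y(t)=\int_{t_0}^te^{-it'\phi}F(t')dt'$. By duality,
$\|y\|_{(a)}$ is the supremum of $N^{-a}|\int F\bar w|$ over all $N$ and all
$N$-step waves $w$ of phase $\phi$ with bounded intervals in $[t_0,\I)$.

These two facts give a form of Young's integration theorem \cite{Y}. Let
$F,F'\in L^1_tL^2_x$. Suppose that $|\int Fw|\le MN^a$ and
$|\int F'w|\le M'N^{a'}$ for all $N$-step waves $w$ of phase $\phi_3$ and
frequency $\la/2\le|\xi|\le2\la$. If $a+a'<1$, then
\begin{equation}\label{young}
\Big|\int P_\la GF\cdot\overline{F'}\Big|
\lec MM'\sum_{k\ge0}2^{-k}2^{ka'/(1-a)}\lec_{a,a'}MM'.
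\end{equation}

Let $\kappa=\frac12\min(s-\frac12,\frac18)$, and put
$\cC_\la(L_1,L_2)=\Lambda^\kappa\cC(L_1,L_2)$. Fix $\e$ so small that the loss
in \eqref{m1} is $O(\Lambda^\kappa)$. Use \eqref{m2} with a still smaller
parameter, so that the exponents of $N_3$ in \eqref{m1} and \eqref{m2} add up
to less than $1$. For Klein-Gordon $N_j$-step waves $u_1,\dots,u_4$, split
each of the products $u_1u_2$ and $u_3u_4$ into $B$ and the rest. Three of the
four resulting terms are covered by \eqref{young}, and the fourth by
\eqref{m3}. Hence, for some $\delta=\delta(s)>0$,
\begin{equation}\label{quartic}
\Big|\int P_\la G(u_1u_2)\,\overline{u_3u_4}\Big|
\lec\cC_\la(L_1,L_2)\,\cC_\la(L_3,L_4)\prod_{j=1}^4N_j^{1/2-\delta}.
\end{equation}

Let $X=X^s$ be the Banach space of $\cU\in C([0,\I);H^s)$ with
\[\|\cU\|_X^2=\sum_LL^{2s}\|e^{-it\LR D}\Pi_L\cU\|_{(1/2)}^2<\I.\]
By \eqref{atom}, a bound $N^{1/2-\delta}$ for $N$-step waves implies a bound
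$\lec\delta^{-1}L^{-s}\|\cU\|_X$ for $1_{[0,T]}\Pi_L\cU$ and its conjugate,
uniformly in $T$. For $\cU\in X$ define
\begin{align*}
\cN&=e^{it\al D}\cN_0+\cN^1,\qquad
\cN^1=-i\al\int_0^te^{i(t-t')\al D}D(\re\cU)^2\,dt',\\
\Phi(\cU)&=e^{it\LR D}\cU_0+\cU^1,\qquad
\cU^1=-i\int_0^te^{i(t-t')\LR D}\LR D^{-1}(\re\cN\re\cU)\,dt'.
\end{align*}
The products make sense as distributions, since $s>1/2$. We use repeatedly
that
\begin{equation}\label{lh}
\sum_{L'\lec L}\cC(L,L')L'^{-s}\lec L^{-2\kappa}.
\end{equation}

By \eqref{m1} and \eqref{m2},
\begin{equation}\label{N1}
\|e^{-it\al D}P_\la\cN^1\|_{(3/4)}\lec b_\la\|\cU\|_X^2,\quad
b_\la=\la\sum\cC_\la(L_1,L_2)(L_1L_2)^{-s}.
\end{equation}
The sum is over $L_1\sim L_2\gec\la$ and over
$\min(L_1,L_2)\ll\max(L_1,L_2)\sim\la$. Hence $b_\la\lec\la^{1-\kappa}$ for
$\la\le1$, and $b_\la\lec\la^{1-s-\kappa}$ for $\la\ge1$.

Put $M=\|\cN_0\|_{H^{s-1}}+[\cN_0]+\|\cU\|_X^2$. We claim that for every
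Klein-Gordon $N$-step wave $w=\Pi_Lw$ with bounded intervals in $t\ge0$,
\begin{multline}\label{pot}
\Big|\int P_\la\re\cN\cdot\Pi_{L'}\re\cU\cdot\bar w\Big|\\
\lec a_\la M\,\cC(L,L')\max(L,L')^\kappa L'^{-s}\|\cU\|_XN^{1/2},
\end{multline}
where $a_\la=\la^{1-s}$ for $\la\ge1$, and $a_\la=\log^{-2}(2/\la)$ for
$\la<1$. For $\cN^1$, this follows from \eqref{quartic} and the bounds on
$b_\la$. For the free part with $\la\gec1$, it follows from \eqref{m1} and
\eqref{m2} with $N_3=1$. For the free part with $\la\ll1$, use Lemma
\ref{lem:low} with $\e=1/\ell$. Then $\Lambda^{C\e}\lec L^\kappa$. The
remaining losses, including the one from \eqref{atom}, amount to $\ell^C$ with
$C$ independent of $A$. We now fix $A\ge4(C+2)$, and \eqref{pot} follows.

Multiply \eqref{pot} by $L^{s-1}$ and sum over $\la$ and $L'$. Apart from the
factor $M\|\cU\|_XN^{1/2}$, the three frequency regions contribute
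\begin{align*}
L'\sim L\gec\la:&\quad L^{-1/2+\kappa}\sum_{\la\lec L}a_\la\lec L^{-\kappa},\\
L'\ll L\sim\la:&\quad L^\kappa\sum_{L'\ll L}\cC(L,L')L'^{-s}\lec L^{-\kappa},\\
L\ll L'\sim\la:&\quad L^{s-1/2}\sum_{L'\gg L}L'^{1-2s+\kappa}\lec L^{-\kappa}.
\end{align*}
Consequently
\begin{equation}\label{U1}
\|\cU^1\|_{X^{s+\kappa/2}}
\lec\big(\|\cN_0\|_{H^{s-1}}+[\cN_0]+\|\cU\|_{X^s}^2\big)\|\cU\|_{X^s}.
\end{equation}
Since $\|e^{it\LR D}\cU_0\|_X\sim\|\cU_0\|_{H^s}$ and all our estimates are
multilinear, $\Phi$ is a contraction on a small ball of $X$ when the data are
small. Its fixed point gives a solution of \eqref{KGZ2}, which is Lipschitz in
the data.

Every dyadic piece of $e^{-it\LR D}\cU$ and of $e^{-it\al D}\cN^1$ is
continuous and has a limit as $t\to\I$. By the definition of $X$ and
\eqref{N1}, the dyadic sums converge uniformly in $t$, in $H^s$ and in
$H^{s-1}$ respectively. This proves continuity and scattering. Finally,
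\eqref{N1} and \eqref{U1} hold without smallness and gain regularity, so
iterating them propagates any higher Sobolev regularity of the data. The proof
of Theorem \ref{thm} is complete.

\end{document}
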